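# Serre functors that are ℙ-twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonfert and Cipriani proved that the inverse Serre functor of the Bruhat-constructible derived category of $\mathbb P^n$ is a $\mathbb P$-twist. Over an arbitrary field, we classify the proper, idempotent complete, dg-enhanced triangulated categories with this property. They are the products of a $0$-Calabi–Yau category with the constructible derived category of $\mathbb P^n$ stratified by a partial flag. We also determine which projective varieties stratified by affine spaces have the property.

## 1. Introduction

Serre duality in a $\Bbbk$-linear triangulated category is expressed by an autoequivalence $\mathbb S$, the Serre functor, for which $\operatorname{Hom}(Y,\mathbb SX)$ is naturally dual to $\operatorname{Hom}(X,Y)$ [BK89]. This property determines $\mathbb S$ but gives no formula for it.

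Twist functors, on the other hand, are defined by formulas. Following Huybrechts and Thomas [HT06], a $2n$-Calabi–Yau object $E$ with $\operatorname{End}^*(E)\cong\Bbbk[t]/(t^{n+1})$, $\deg t=2$, is called a $\mathbb P^n$-object. Its $\mathbb P$-twist $\mathsf{PT}_E$ sends $X$ to the double cone of
$$\operatorname{RHom}(E,X)\otimes E[-2]\xrightarrow{\,t^*\otimes1-1\otimes t\,}\operatorname{RHom}(E,X)\otimes E\xrightarrow{\ \mathrm{ev}\ }X .$$

For sheaves on flag varieties and for category $\mathcal O$, the Serre functor is, up to shift, the square of a long intertwining or shuffling functor [BBM04, MS08], see also [GY18]. Projective space admits a much shorter description. Let $\mathbf D^b_c(\mathbb P^n)$ be the category of complexes constructible along the Bruhat cells, and let $\mathrm{IC}_n=\underline\Bbbk_{\mathbb P^n}[n]$. For $\Bbbk$ algebraically closed of characteristic $0$, Bonfert and Cipriani [BC25, Thm. A] showed that $\mathbb S^{-1}\cong\mathsf{PT}_{\mathrm{IC}_n}$. The case $n=1$ is due to Woolf [Woo10].

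We find all categories in which such a formula holds. A composition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n+1$ gives a flag of linear subspaces $\mathbb P^{\lambda_1+\dots+\lambda_i-1}\subseteq\mathbb P^n$. Let $\mathbf D_\lambda(\mathbb P^n)$ be the constructible derived category for the resulting stratification.

**Theorem A** (Theorem 4.8). *Let $\Bbbk$ be any field, let $\mathscr D$ be a proper, idempotent complete $\Bbbk$-linear triangulated category with a dg enhancement, and let $E\in\mathscr D$ be a $\mathbb P^n$-object. The following are equivalent.*

1. *$\mathsf{PT}_E$ is the inverse Serre functor of $\mathscr D$.*
2. *There are a composition $\lambda$ of $n+1$, a $0$-Calabi–Yau category $\mathscr C$, and an equivalence $\mathscr D\simeq\mathbf D_\lambda(\mathbb P^n)\times\mathscr C$ sending $E$ to $(\mathrm{IC}_n,0)$.*

*Moreover, $\mathbf D_\lambda(\mathbb P^n)\simeq\mathbf D_\mu(\mathbb P^n)$ if and only if $\mu$ is a reordering of $\lambda$.*

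The implication (2)⇒(1) for $\lambda=(1,\dots,1)$ and $\mathscr C=0$ is the theorem of Bonfert and Cipriani, now over every field. At the other extreme, $\lambda=(n+1)$ gives the category generated by a $\mathbb P^n$-object, which is studied in [Bon26].

By Theorem A, the indecomposable categories whose inverse Serre functor is a $\mathbb P^n$-twist correspond to the partitions of $n+1$. The only smooth one is $\mathbf D^b_c(\mathbb P^n)$ (Corollary 4.9). Thus the formula of [BC25] characterizes this category among all indecomposable smooth and proper dg categories.

The proof starts from Segal's observation [Seg18] that $\mathsf{PT}_E$ is the twist attached to the functor $\Gamma=\operatorname{RHom}(E,-)$ with values in dg $\Bbbk[t]$-modules. The main difficulty in (1)⇒(2) is that $\mathscr D$ is not assumed to have a t-structure or any exceptional object. We use a compactly generated t-structure on the category of all dg modules, and show that every object of its heart not killed by $\Gamma$ has a compact direct summand (Lemma 4.1). This splits off $\mathscr C$ and produces a simple-minded collection in the other factor. We then identify that factor by mutating the collection.

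Our second result says which stratified varieties satisfy the formula.

**Theorem B** (Theorem 3.5 and Corollary 3.6). *Let $X$ be an irreducible complex projective variety of dimension $n\ge1$, with a Whitney stratification by affine spaces. The inverse Serre functor of $\mathbf D^b_c(X)$ is a $\mathbb P$-twist if and only if there is exactly one stratum of each dimension $0,\dots,n$ and all closures of strata are $\Bbbk$-smooth.*

*The partial flag varieties with this property are the projective spaces, the odd-dimensional quadrics if $\operatorname{char}\Bbbk\ne2$, and the adjoint variety of $G_2$ if $\operatorname{char}\Bbbk\neq2,3$.*

### 1.1. Notation

The field $\Bbbk$ is arbitrary, and $(-)^\vee$ is the $\Bbbk$-linear dual. Triangulated categories are $\Bbbk$-linear and come with a dg enhancement, and equivalences are understood to lift to the enhancements. We put $\operatorname{Hom}^p(X,Y)=\operatorname{Hom}(X,Y[p])$ and $\operatorname{Hom}^*=\bigoplus_p\operatorname{Hom}^p$.

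An essentially small category is *proper* if all $\operatorname{Hom}^*(X,Y)$ are finite-dimensional. It is *$0$-Calabi–Yau* if the identity is a Serre functor. "Generated" means generated by shifts and cones. The *dimension* of a complex is the total dimension of its cohomology.

## 2. Setting and background

### 2.1. ℙ-objects and ℙ-twists

From now on $\mathscr D$ is proper and idempotent complete. It is therefore Krull–Schmidt, and an endomorphism of an indecomposable object is invertible or nilpotent. Let $\widehat{\mathscr D}$ be the derived category of dg modules over the enhancement. It is compactly generated, with $\mathscr D$ as its subcategory of compact objects.

Let $E\in\mathscr D$ be a $\mathbb P^n$-object, $n\ge0$. The Calabi–Yau condition means that $\operatorname{Hom}(E,-)\cong\operatorname{Hom}(-,E[2n])^\vee$ on $\mathscr D$. Let $R=\Bbbk[t]$, with $\deg t=2$ and zero differential. A cocycle representing $t\in\operatorname{End}^2(E)$ defines an action of $R$ on $E$, and hence a functor
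$$\Gamma=\operatorname{RHom}(E,-)\colon\widehat{\mathscr D}\to\mathbf D(R)$$
with left adjoint $\mathsf F=-\otimes^{\mathrm L}_RE$. Both preserve coproducts. They restrict to functors between $\mathscr D$ and the subcategory $\mathbf D_{\mathrm{fd}}(R)$ of finite-dimensional objects.

The Koszul resolution of the bimodule $R$ identifies $\mathsf F\Gamma$ with the cone of $t^*\otimes1-1\otimes t$. So $\mathsf P=\mathsf{PT}_E$ is the cone of the counit $\mathsf F\Gamma\to\mathrm{id}$, see [Seg18, §4]. It is an autoequivalence of $\mathscr D$ ([HT06], [BC25, §2.1]) and is unchanged when $E$ is shifted. For $X,Y\in\widehat{\mathscr D}$, adjunction gives a long exact sequence
$$\cdots\to\operatorname{Hom}^p(\mathsf PX,Y)\to\operatorname{Hom}^p(X,Y)\xrightarrow{\Gamma}\operatorname{Hom}_R^p(\Gamma X,\Gamma Y)\to\operatorname{Hom}^{p+1}(\mathsf PX,Y)\to\cdots,\tag{2.1}$$
where $\operatorname{Hom}_R$ denotes morphisms in $\mathbf D(R)$. We call $X$ *visible* if $\Gamma X\neq0$, and *invisible* otherwise.

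### 2.2. Modules over $\Bbbk[t]$

The following description of $\mathbf D_{\mathrm{fd}}(R)$ by arcs is well known, see [KYZ09, HJY13, CS15].

An *arc* is a pair of integers $a<b$ with $b-a$ odd. Its *size* is $m=(b-a+1)/2$. Put $V(a,b)=(R/t^m)[-a]$. This module has a basis in degrees $a,a+2,\dots,b-1$, and $V(a,b)[1]=V(a-1,b-1)$.

Since $R$ is graded hereditary, every object of $\mathbf D(R)$ is isomorphic to its cohomology. Hence the $V(a,b)$ are the indecomposable objects of $\mathbf D_{\mathrm{fd}}(R)$. If $U\in\mathbf D(R)$ has cohomology $U^\bullet$, the triangle $R[-b-1]\xrightarrow{t^m}R[-a]\to V(a,b)$ gives a natural exact sequence
$$0\to(U^\bullet/t^mU^\bullet)^b\to\operatorname{Hom}_R(V(a,b),U)\to\{u\in U^a: t^mu=0\}\to0.\tag{2.2}$$

**Lemma 2.1.**

1. *The space $\operatorname{Hom}_R(V(a,b),V(c,d))$ is one-dimensional in the following two cases, and zero otherwise:*

   (i) *$a-c$ is even and $c\le a<d\le b$;*

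   (ii) *$a-c$ is odd and $a<c\le b<d$.*

   *In particular, it vanishes unless the interval $[c,d]$ contains $a$ or $b$.*
2. *The part of $\operatorname{End}_R^*(V(a,b))$ in degrees $\ge0$ is $R/t^m$, acting by multiplication.*
3. *The Euler form of $\mathbf D_{\mathrm{fd}}(R)$ vanishes. If $\dim U=1$, then $\dim\operatorname{Hom}_R^*(V(a,b),U)=2$.*
4. *There is a quasi-isomorphism $\operatorname{RHom}_R(U,V)\simeq\operatorname{RHom}_R(V,U)^\vee[1]$ of dg bimodules over $\mathbf D_{\mathrm{fd}}(R)$.*

*Proof.* Parts (1)–(3) are read off from (2.2). Case (i) comes from its right-hand term and case (ii) from its left-hand term.

For (4), since $V$ is perfect we have $\operatorname{RHom}_R(V,U)^\vee\simeq\operatorname{RHom}_R(U,V\otimes^{\mathrm L}_RR^\vee)$. The module $V[t^{-1}]$ is acyclic, so the sequence $0\to R\to R[t^{-1}]\to R^\vee[2]\to0$ gives $V\otimes^{\mathrm L}_RR^\vee\simeq V[-1]$. Both identifications are natural at the dg level. ∎

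### 2.3. The Serre functor

**Definition 2.2.** We call $(\mathscr D,E)$ a *Serre pair* if $\mathsf P$ is the inverse Serre functor of $\mathscr D$. Equivalently, there are natural isomorphisms $\operatorname{Hom}(\mathsf PY,C)\cong\operatorname{Hom}(C,Y)^\vee$ for $C,Y\in\mathscr D$.

For a Serre pair, (2.1) takes the form familiar from relative Calabi–Yau structures [BD19, KPS21]. It will be essential that one of the two objects may be non-compact.

**Lemma 2.3.** *Let $(\mathscr D,E)$ be a Serre pair, $C\in\mathscr D$ and $Y\in\widehat{\mathscr D}$. There is a long exact sequence*
$$\cdots\to\operatorname{Hom}^{-p}(C,Y)^\vee\to\operatorname{Hom}^p(Y,C)\xrightarrow{\Gamma}\operatorname{Hom}_R^p(\Gamma Y,\Gamma C)\to\operatorname{Hom}^{-p-1}(C,Y)^\vee\to\cdots.\tag{2.3}$$
*In particular:*

1. *If $\operatorname{Hom}^{-1}(C,Y)=0$, then every morphism $\Gamma Y\to\Gamma C$ lifts to a morphism $Y\to C$.*
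2. *If $Y$ is invisible, then $\operatorname{Hom}^p(Y,C)\cong\operatorname{Hom}^{-p}(C,Y)^\vee$ for all $p$.*
3. *If $\operatorname{Hom}^*(C,Y)=0$, then $\Gamma$ is bijective on $\operatorname{Hom}^*(Y,C)$.*

*Proof.* Pairing with $\mathrm{id}_C$ gives a functional $\operatorname{tr}$ on $\operatorname{Hom}(\mathsf PC,C)$. Define
$$\operatorname{Hom}(\mathsf PY,C)\to\operatorname{Hom}(C,Y)^\vee,\qquad g\mapsto\bigl(f\mapsto\operatorname{tr}(g\circ\mathsf Pf)\bigr).$$
For $Y\in\mathscr D$ this is the given isomorphism, by naturality. Both sides are cohomological functors of $Y$ that turn coproducts into products. So the map is bijective for all $Y\in\widehat{\mathscr D}$. Substituting in (2.1) gives (2.3). ∎

**Lemma 2.4.** *Let $(\mathscr D,E)$ be a Serre pair, and let $X,X'\in\mathscr D$ be visible and indecomposable with $\operatorname{End}^{<0}(X\oplus X')=0$.*

1. *The module $\Gamma X$ is indecomposable, and $\Gamma X\cong\Gamma X'$ implies $X\cong X'$.*
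2. *If $\operatorname{End}(X)$ is a division algebra, then $\Gamma$ identifies $\operatorname{End}^*(X)$ with $\operatorname{End}_R^{\ge0}(\Gamma X)=R/t^m$, where $m=\dim\Gamma X$.*

*Proof.* By Lemma 2.3(1), $\operatorname{End}_R(\Gamma X)$ is a non-zero quotient of the local ring $\operatorname{End}(X)$, so $\Gamma X$ is indecomposable. Mutually inverse isomorphisms between $\Gamma X$ and $\Gamma X'$ lift to morphisms between $X$ and $X'$. Their composites are not nilpotent, hence invertible.

For (2), the sequence (2.3) shows that $\Gamma$ is bijective on $\operatorname{End}^p(X)$ for $p>0$. For $p=0$ it is a non-zero surjection from a division algebra. ∎

### 2.4. Constructible derived categories

Let $X$ be a complex projective variety with a finite Whitney stratification by connected, simply connected algebraic strata. The constructible derived category $\mathbf D^b_c(X)$ with coefficients in $\Bbbk$ is proper and idempotent complete. It is generated by the standard objects $\Delta_S=j_{S!}\underline\Bbbk_S$, where $j_S$ is the inclusion of the stratum $S$. We do not shift these objects to make them perverse.

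We have $\operatorname{End}^*(\Delta_S)=H^*(S)$, and $\operatorname{Hom}^*(\Delta_S,\Delta_T)=0$ unless $S\subseteq\overline T$. If $S\subseteq\overline T$ and $S$ is an affine space, then $\operatorname{Hom}^*(\Delta_S,\Delta_T)\neq0$. Indeed, $j_S^!\Delta_T$ is Verdier dual to a shift of the non-zero complex $j_S^*j_{T*}\underline\Bbbk_T$.

An irreducible variety $Y$ of dimension $m$ is *$\Bbbk$-smooth* if the local cohomology $H^*_{\{y\}}(Y;\Bbbk)$ is one-dimensional at every point. It then lies in degree $2m$, and the fundamental class identifies the dualizing complex of $Y$ with $\underline\Bbbk_Y[2m]$.

## 3. Description of the Serre functor of $\mathbf D^b_c(X)$

In this section we give a criterion for Serre pairs, apply it to constructible sheaves, and prove Theorem B.

### 3.1. Characterization of the Serre functor

The following criterion is modelled on Seidel's treatment of directed subcategories of Calabi–Yau categories [Sei12].

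**Proposition 3.1.** *Let $\mathscr D$ be generated by exceptional objects $\Delta_0,\dots,\Delta_n$ with $\operatorname{Hom}^*(\Delta_j,\Delta_i)=0$ for $j>i$. Suppose that $\dim\Gamma\Delta_i=1$ for all $i$, and that $\Gamma$ is bijective on $\operatorname{Hom}^*(\Delta_i,\Delta_j)$ for $i<j$. Then $(\mathscr D,E)$ is a Serre pair.*

*Proof.* Consider the dg bimodules $\mathcal A(X,Y)=\operatorname{RHom}(X,Y)$ and $\mathcal B(X,Y)=\operatorname{RHom}_R(\Gamma X,\Gamma Y)$ over $\mathscr D$. Write $\mathcal A^\vee(X,Y)=\mathcal A(Y,X)^\vee$, and likewise for $\mathcal B$. The functor $\Gamma$ gives a morphism $\alpha\colon\mathcal A\to\mathcal B$, and Lemma 2.1(4) gives
$$\beta\colon\mathcal B\simeq\mathcal B^\vee[1]\xrightarrow{\alpha^\vee}\mathcal A^\vee[1].$$
In the derived category of bimodules, $\operatorname{Hom}(\mathcal A,\mathcal A^\vee[1])=\mathrm{HH}_1(\mathscr D)^\vee$. This vanishes, because the Hochschild homology of a category with a full exceptional sequence is concentrated in degree $0$. So $\beta\alpha=0$, and $\beta$ factors through a morphism $\gamma\colon\operatorname{cone}(\alpha)\to\mathcal A^\vee[1]$.

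Now evaluate at the pairs $(\Delta_i,\Delta_j)$ and take cohomology. The map $\alpha$ is injective for all $i,j$, so $\beta$ and $\gamma$ are surjective for all $i,j$. By Lemma 2.1(3), $\mathcal B$ has dimension $2$. For $i<j$, $i=j$ and $i>j$, the dimension of $\mathcal A$ is $2$, $1$ and $0$ respectively. Thus $\operatorname{cone}(\alpha)$ and $\mathcal A^\vee$ both have dimension $0$, $1$ and $2$ respectively.

Hence $\gamma$ is a quasi-isomorphism on generators, and therefore everywhere. Since $\operatorname{cone}(\alpha)(X,Y)\simeq\operatorname{RHom}(\mathsf PX,Y)[1]$, this is the required duality. ∎

### 3.2. Morphisms between standard objects

**Proposition 3.2.** *Let $X$ be a projective variety with a Whitney stratification by strata $S_i\cong\mathbb A^i$, $0\le i\le n$, such that $X_i=\overline{S_i}$ equals $S_0\cup\dots\cup S_i$ and is $\Bbbk$-smooth. Then $E=\underline\Bbbk_X$ is a $\mathbb P^n$-object and $(\mathbf D^b_c(X),E)$ is a Serre pair.*

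*Proof.* The space $H^*(X_j)$ is one-dimensional in each of the degrees $0,2,\dots,2j$ and vanishes otherwise, and the restriction maps are surjective. Fix $0\ne t\in H^2(X)$, or $t=0$ if $n=0$. Poincaré duality on $X_j$ and induction on $j$ give $t^j\neq0$ on $X_j$. So $H^*(X_j)=R/t^{j+1}$. By Verdier duality $E$ is $2n$-Calabi–Yau, and thus it is a $\mathbb P^n$-object.

Put $C_i=\underline\Bbbk_{X_i}$, $C_{-1}=0$ and $\Delta_i=\Delta_{S_i}$. There are triangles $\Delta_i\to C_i\to C_{i-1}$, and
$$\Gamma C_i\cong V(0,2i+1),\qquad\Gamma\Delta_i\cong\Bbbk[-2i].$$

Let $i\le j$. By Poincaré duality, $\operatorname{Hom}^p(C_i,C_j)=H^p_{X_i}(X_j)\cong H_{2j-p}(X_i)$. So $\operatorname{Hom}^*(C_i,C_j)$ lies in even degrees and has dimension $i+1$. Precomposition with $E\to C_i$ is the map $H_{2j-p}(X_i)\to H_{2j-p}(X_j)$, which is injective. Therefore $\Gamma$ is injective on $\operatorname{Hom}^*(C_i,C_j)$.

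By (2.2), the even part of $\operatorname{Hom}_R^*(\Gamma C_i,\Gamma C_j)$ also has dimension $i+1$, so it is the image of $\Gamma$ (compare [Gin91]). Now (2.1) and (2.2) give, for all $p$,
$$\operatorname{Hom}^{p+1}(\mathsf PC_i,C_j)\cong\bigl(H^*(X_j)/t^{i+1}\bigr)^{2i+1+p}.$$
For $j>i$ these isomorphisms are compatible with the restriction $C_j\to C_{j-1}$, which is bijective on the right-hand side. It follows that $\operatorname{Hom}^*(\mathsf PC_i,\Delta_j)=0$ for $i<j$, and hence that $\operatorname{Hom}^*(\mathsf P\Delta_i,\Delta_j)=0$ for $i<j$. By (2.1), Proposition 3.1 applies. ∎

**Corollary 3.3.** *For every composition $\lambda$ of $n+1$, $(\mathbf D_\lambda(\mathbb P^n),\underline\Bbbk_{\mathbb P^n})$ is a Serre pair.*

*Proof.* For the Bruhat stratification this is Proposition 3.2. In general, $\mathbf D_\lambda(\mathbb P^n)$ is a full triangulated subcategory of $\mathbf D^b_c(\mathbb P^n)$ containing the constant sheaf. So the twist and the isomorphisms of Definition 2.2 restrict to it. ∎

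**Remark 3.4.** In any Serre pair, an object $X$ with $\operatorname{End}^{\le0}(X)=\Bbbk$ has $\operatorname{End}^*(X)\cong R/t^m$ for some $m$. This follows from Lemma 2.4(2) if $X$ is visible, and from Lemma 2.3(2) otherwise. The string objects of [BC25] are indecomposable and multiplicity-free perverse sheaves, so they satisfy the hypothesis. This gives a short proof that they are $\mathbb P$-like, as shown in [BC25, Thm. B].

### 3.3. Varieties stratified by affine spaces

**Theorem 3.5.** *Let $X$ be an irreducible projective variety of dimension $n\ge1$ with a Whitney stratification by affine spaces. The following are equivalent.*

1. *The inverse Serre functor of $\mathbf D^b_c(X)$ is the twist at some $\mathbb P$-object.*
2. *There is exactly one stratum of each dimension $0,\dots,n$, and all closures of strata are $\Bbbk$-smooth.*

*In this case the inverse Serre functor is the twist at the constant sheaf.*

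*Proof.* The boundary of a stratum of positive dimension is non-empty and of codimension one in its closure, since the stratum is affine and its closure is projective. So (2) puts us in the situation of Proposition 3.2, which gives (1) and the last claim.

Conversely, let $(\mathbf D^b_c(X),E)$ be a Serre pair.

*Step 1: There is one stratum of each dimension, and $\dim\Gamma\Delta_S=1$ for all $S$.*

For $S\neq T$, at least one of $\operatorname{Hom}^*(\Delta_S,\Delta_T)$ and $\operatorname{Hom}^*(\Delta_T,\Delta_S)$ vanishes. If $\Delta_S$ were invisible, both would vanish by Lemma 2.3(2). Then $S$ would be incomparable with every other stratum in the closure order. This is impossible, since there are at least two strata and one of them is dense.

So $\dim\Gamma\Delta_S=1$ by Lemma 2.4(2). By Lemmas 2.3(3) and 2.1(3), one of the two spaces above is non-zero. The strata are therefore totally ordered, and the remark on boundaries proves the claim.

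We now write $S_i$, $X_i$, $C_i$ and $\Delta_i$ as in Proposition 3.2.

*Step 2: For $i\le j$, the functor $\Gamma$ is injective on $\operatorname{Hom}^*(C_j,\Delta_i)$.*

The algebra $\operatorname{End}^*(C_i)=H^*(X_i)$ has a basis in degrees $0,2,\dots,2i$. So $C_i$ is visible, by Lemma 2.3(2) if $i>0$ and by Step 1 if $i=0$. By Lemma 2.4(2), $\dim\Gamma C_i=i+1$, and $\operatorname{End}^*(C_i)$ acts faithfully on the cohomology of $\Gamma C_i$.

The fibre of the restriction $\rho\colon C_j\to C_i$ is an iterated extension of $\Delta_{i+1},\dots,\Delta_j$. Counting dimensions, we see that $\Gamma\rho$ is surjective on cohomology.

The space $\operatorname{Hom}^*(C_j,\Delta_i)=H_c^*(S_i)$ is spanned by one element $\phi$. Its composite with $\Delta_i\to C_i$ is $\theta\rho$ for some non-zero $\theta\in H^{2i}(X_i)$. By the above $\Gamma(\theta\rho)\neq0$, so $\Gamma\phi\ne0$.

*Step 3: Each $X_j$ is $\Bbbk$-smooth.*

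Step 2, the sequence (2.3) and Lemma 2.1(3) give
$$\dim\operatorname{Hom}^*(\Delta_i,C_j)=\dim\operatorname{Hom}_R^*(\Gamma C_j,\Gamma\Delta_i)-1=1$$
for $i\le j$. Up to shift, $\operatorname{Hom}^*(\Delta_i,C_j)$ is the local cohomology of $X_j$ at any point of $S_i$. ∎

**Corollary 3.6.** *Let $X=G/Q$ be a partial flag variety of dimension $n\geq1$, stratified by Schubert cells. The inverse Serre functor of $\mathbf D^b_c(X)$ is a $\mathbb P$-twist exactly in the following cases:*

1. *$X$ is a projective space;*
2. *$X$ is a quadric of odd dimension $\ge3$ and $\operatorname{char}\Bbbk\neq2$;*
3. *$X$ is the five-dimensional adjoint variety of $G_2$ and $\operatorname{char}\Bbbk\ne2,3$.*

*Proof.* We may assume that $G$ is semisimple and that no simple factor acts trivially. The Poincaré polynomial of $X$ is the quotient of those of the Weyl groups $W$ and $W_Q$. So there is one cell in each dimension if and only if $G$ is simple, $Q$ is maximal, and the degrees of $W$ are those of $W_Q$ together with $n+1$.

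The tables of degrees leave the Coxeter types $(A_n,A_{n-1})$, $(B_m,B_{m-1})$ and $(G_2,A_1)$, which give the three kinds of varieties listed. A projective space or a quadric has the same Schubert cells for each of its presentations, so we may regard it as a flag variety of type $A$ or $B$ respectively.

If Theorem 3.5(2) holds, then the $n$-th power of the hyperplane class is non-zero in $H^*(X;\Bbbk)$, by Proposition 3.2. A quadric has degree $2$ and the adjoint variety of $G_2$ has degree $18$. So the restrictions on the characteristic are necessary.

Conversely, Schubert varieties in projective space are smooth. In the other cases their preimages in the full flag variety have palindromic Poincaré polynomials, and so are rationally smooth by the Carrell–Peterson criterion [Car94]. By [FW14, Thm. 1.3], a rationally smooth Schubert variety is $\Bbbk$-smooth if $\operatorname{char}\Bbbk\neq2$, provided also that $\operatorname{char}\Bbbk\ne3$ in type $G_2$. Finally, $\Bbbk$-smoothness descends along the smooth projection to $G/Q$. ∎

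## 4. Classification of Serre pairs

In this section we prove Theorem A. We first split off the $0$-Calabi–Yau factor, and then identify the remaining factor. Until Section 4.4, $(\mathscr D,E)$ is a Serre pair.

### 4.1. Compact direct summands

Let $T\in\mathscr D$, and let $\widehat{\mathscr D}^{\le0}$ be the closure of $T$ under $[1]$, coproducts and extensions. We use two general facts.

- The subcategory $\widehat{\mathscr D}^{\le0}$ is the aisle of a t-structure, with $\widehat{\mathscr D}^{\ge0}=\{Y:\operatorname{Hom}^{<0}(T,Y)=0\}$ [AJS03, Thm. A.1]. It is called the t-structure generated by $T$.
- Every morphism from an object of $\mathscr D$ to an object of $\widehat{\mathscr D}^{\le0}$ factors through an object of $\mathscr D\cap\widehat{\mathscr D}^{\le0}$ [Nee21, Lemma 1.8].

In general the heart of such a t-structure need not contain any non-zero compact object. For Serre pairs we have the following.

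**Lemma 4.1.** *Every visible object $Y$ of the heart has a visible indecomposable direct summand that lies in $\mathscr D$.*

*Proof.* The graded module $\operatorname{Hom}^*(E,Y)$ is non-zero and killed by $t^{n+1}$. Let $t^m$ be the smallest power that kills it. A homogeneous element not killed by $t^{m-1}$ generates a free $R/t^m$-submodule, and this splits off because $R/t^m$ is graded self-injective. So there are $0\neq V\in\mathbf D_{\mathrm{fd}}(R)$ and morphisms
$$V\xrightarrow{\ i\ }\Gamma Y\xrightarrow{\ q\ }V,\qquad qi=\mathrm{id}.$$

The object $\mathsf FV$ is compact. Hence the adjoint $\mathsf FV\to Y$ of $i$ factors through a morphism $f\colon C\to Y$ with $C\in\mathscr D\cap\widehat{\mathscr D}^{\le0}$. Thus $i=\Gamma f\circ i'$ for some non-zero $i'\colon V\to\Gamma C$.

Since $\operatorname{Hom}^{-1}(C,Y)=0$, Lemma 2.3(1) provides $g\colon Y\to C$ with $\Gamma g=i'q$. Then $\Gamma(gf)\circ i'=i'$, so $\Gamma(gf)$ is not nilpotent.

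By Fitting's lemma $C=C_1\oplus C_0$, where $gf$ is the direct sum of an automorphism of $C_1$ and a nilpotent endomorphism of $C_0$. It follows that $C_1$ is visible. It is a direct summand of $Y$, because an automorphism of $C_1$ factors through $Y$. Any visible indecomposable summand of $C_1$ has the required properties. ∎

### 4.2. Splitting off the Calabi–Yau factor

By a *collection* we mean a finite set of visible objects $L_1,\dots,L_r\in\mathscr D$ that is simple-minded, that is,
$$\operatorname{Hom}^{<0}(L_i,L_j)=0,\qquad\dim\operatorname{Hom}(L_i,L_j)=\delta_{ij}.$$

**Proposition 4.2.** *There is a decomposition $\mathscr D=\mathscr D_0\times\mathscr C$, where $\mathscr C$ is $0$-Calabi–Yau, and $\mathscr D_0$ contains $E$ and is generated by a collection.*

*Proof.* Consider sets $\mathcal X\ni E$ of pairwise non-isomorphic visible indecomposable objects of $\mathscr D$ such that $\operatorname{Hom}^{<0}(X,X')=0$ for all $X,X'\in\mathcal X$. For $X\in\mathcal X$, the space $\operatorname{Hom}^p(E,X)\cong\operatorname{Hom}^{2n-p}(X,E)^\vee$ vanishes unless $0\le p\le2n$. By Lemma 2.4(1), the $\Gamma X$ are then distinct modules $V(a,b)$ with $0\le a<b\le2n+1$. So the cardinality of $\mathcal X$ is bounded. Fix a maximal such set, and let $X_{\mathrm{all}}$ be the direct sum of its members.

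Let $K\in\mathscr D$ be arbitrary. We will decompose $K$, and we may shift it so that $\operatorname{Hom}^{<0}(K,X_{\mathrm{all}})=0$. Let $\mathscr H$ be the heart of the t-structure generated by $K\oplus X_{\mathrm{all}}$. Then $\mathcal X\subseteq\mathscr H$, and $K$ is bounded for this t-structure because $\mathscr D$ is proper.

By maximality, every visible indecomposable object of $\mathscr H\cap\mathscr D$ belongs to $\mathcal X$, up to isomorphism. So by Lemma 4.1, every visible object of $\mathscr H$ has a direct summand in $\mathcal X$.

*Step 1: Every visible object of $\mathscr H$ has a simple subobject that belongs to $\mathcal X$.*

It suffices to treat $X\in\mathcal X$. Let $Y\subseteq X$ be an invisible subobject, and let $\pi\colon X\to X/Y$ be the projection. Then $\Gamma\pi$ is invertible, and its inverse lifts to $g\colon X/Y\to X$ by Lemma 2.3(1). The endomorphism $g\pi$ is not nilpotent, hence invertible, so $Y=0$.

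Thus every non-zero subobject of $X$ is visible, and so contains a member of $\mathcal X$. Among the subobjects $L\subseteq X$ that belong to $\mathcal X$, choose one with $\dim\operatorname{Hom}(X_{\mathrm{all}},L)$ minimal. A proper subobject of $L$ has a smaller such dimension, because the projection $X_{\mathrm{all}}\to L$ does not factor through it. So $L$ is simple.

Let $L_1,\dots,L_r$ be the members of $\mathcal X$ that are simple in $\mathscr H$. They form a collection, by Schur's lemma and Lemma 2.4(2). Let $\mathscr A\subseteq\mathscr H$ be the Serre subcategory of finite-length objects with composition factors among the $L_i$. It is contained in $\mathscr D$. For invisible $Z\in\mathscr H$, Lemma 2.3(2) gives
$$\operatorname{Hom}^p(L_i,Z)=0\quad\text{for }p\neq0.\tag{4.1}$$

*Step 2: The category $\mathscr A$ has finitely many indecomposable objects.*

The visible ones belong to $\mathcal X$. The invisible ones are injective in $\mathscr A$ by (4.1), so each of them is the injective hull of some $L_i$.

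Let $\mathscr D_0$ be the subcategory generated by the $L_i$. Let $\mathscr N\subseteq\widehat{\mathscr D}$ consist of the invisible objects $Z$ with $\operatorname{Hom}^*(L_i,Z)=0$ for all $i$. By Lemma 2.3(2), there are no non-zero morphisms between $\mathscr D_0$ and $\mathscr N$ in either direction. So the direct sums of their objects form a triangulated subcategory $\mathscr D_0\times\mathscr N$.

*Step 3: If $W\in\widehat{\mathscr D}$ is bounded and all $\operatorname{Hom}^*(L_i,W)$ are finite-dimensional, then $W\in\mathscr D_0\times\mathscr N$.*

We use induction on the number of non-zero cohomology objects of $W$. We may assume that the lowest one is $Y=\tau_{\le0}W\in\mathscr H$.

Let $M$ be the direct sum of the indecomposable objects of $\mathscr A$. Then $\operatorname{Hom}(M,Y)=\operatorname{Hom}(M,W)$ is finite-dimensional. So the image $Y'$ of $\operatorname{Hom}(M,Y)\otimes M\to Y$ lies in $\mathscr A$, and it is the largest subobject of $Y$ in $\mathscr A$.

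Consequently $Z=Y/Y'$ satisfies $\operatorname{Hom}(L_i,Z)=0$ for all $i$. By Step 1 it is invisible, and by (4.1) it lies in $\mathscr N$. Hence $Y\in\mathscr D_0\times\mathscr N$. In particular all $\operatorname{Hom}^*(L_i,Y)$ are finite-dimensional, so the induction hypothesis applies to $\tau_{>0}W$. The claim follows.

*Step 4: Conclusion.*

Step 3 applies to the members of $\mathcal X$. They are visible and indecomposable, so they lie in $\mathscr D_0$. Thus $\mathscr D_0$ is the subcategory generated by $\mathcal X$. In particular it contains $E$, and neither $\mathscr D_0$ nor $\mathscr N$ depends on $K$.

Step 3 also applies to $K$. Since $K$ was arbitrary, $\mathscr D=\mathscr D_0\times\mathscr C$ with $\mathscr C=\mathscr D\cap\mathscr N$. On $\mathscr C$ we have $\mathsf P\cong\mathrm{id}$, so $\mathscr C$ is $0$-Calabi–Yau. ∎

### 4.3. Collections and arcs

By Lemma 2.4, each member $L$ of a collection has $\Gamma L\cong V(a,b)$ for a unique arc, which we call the *arc of $L$*. The second part of the next lemma is the non-crossing condition for Hom-configurations from [CS15].

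**Lemma 4.3.** *For members $L,M$ of a collection, $\Gamma$ is bijective on $\operatorname{Hom}^p(L,M)$ for all $p\ge0$. The arcs of distinct members have no common endpoint, and as intervals they are disjoint or nested.*

*Proof.* By (2.3), $\Gamma$ is bijective for $p>0$ and surjective for $p=0$. It is injective for $p=0$ because the members are visible.

Two arcs violating the second claim can be named $(a,b)$ and $(c,d)$ so that $a\le c\le b\le d$. By Lemma 2.1(1), there is a non-zero morphism $V(c,d)\to V(a,b)$ if $a-c$ is even, and a non-zero morphism $V(a,b)\to V(c,d)$ if $a-c$ is odd. Both contradict the first claim. ∎

**Lemma 4.4.** *Suppose that collections in two Serre pairs have the same arcs. Then there is an equivalence between the subcategories they generate which commutes with the functors $\Gamma$, up to natural isomorphism.*

*Proof.* We reconstruct the subcategory and the functor from the arcs. Let $\mathbf A$ be a minimal strictly unital $A_\infty$-model of the full dg subcategory on the members of the collection. Let $\mathbf B$ be such a model for the corresponding modules $V(a_i,b_i)$.

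By Lemma 4.3, $\mathbf B^0$ is spanned by the identities. The product $m_j$ has degree $2-j$, so it takes arguments of positive degree to an element of positive degree. By strict unitality, $\mathbf B^{\ge0}$ is therefore an $A_\infty$-subcategory of $\mathbf B$.

The functor $\Gamma$ induces an $A_\infty$-functor $f\colon\mathbf A\to\mathbf B$, which may be taken strictly unital [Lef03, §3.2]. Now $\mathbf A$ is spanned by identities and elements of positive degree, and $f_j$ has degree $1-j$. So $f$ takes values in $\mathbf B^{\ge0}$. By Lemma 4.3, $f_1$ maps $\mathbf A$ bijectively onto $\mathbf B^{\ge0}$, so $f\colon\mathbf A\to\mathbf B^{\ge0}$ is an isomorphism.

Hence the subcategory generated by the collection is the homotopy category of twisted complexes over $\mathbf B^{\ge0}$, and $\Gamma$ is induced by the inclusion $\mathbf B^{\ge0}\subseteq\mathbf B$. ∎

Next we describe the effect on arcs of the usual mutation of simple-minded collections [KY14], in the case we need.

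**Lemma 4.5.** *Let $L$ be a member of a collection, with arc $(c,d)$. Suppose that no other arc has an endpoint in $[c,d]$.*

1. *If $c-1$ is not an endpoint of any arc, then replacing $L$ by $L[1]$ gives a collection.*
2. *If $c-1$ is an endpoint of the arc of $M$, then $\operatorname{Hom}^1(M,L)\cong\Bbbk$. Let $L\to M'\to M\to L[1]$ be the non-split triangle. Replacing $L,M$ by $L[1],M'$ gives a collection. The arc of $M'$ is obtained from that of $M$ by moving the endpoint $c-1$ to $d$.*

*In both cases the new collection generates the same subcategory.*

*Proof.* We have $\operatorname{Hom}^1(L,L)=0$ by Lemma 2.4(2). For any other member $N$, Lemma 4.3 gives $\operatorname{Hom}^1(N,L)=\operatorname{Hom}_R(\Gamma N,V(c-1,d-1))$. By Lemma 2.1(1), this is $\Bbbk$ if the arc of $N$ has $c-1$ as an endpoint, and zero otherwise. This proves (1) and the first claim of (2).

In (2), the connecting map $\operatorname{End}(L)\to\operatorname{Hom}^1(M,L)$ is bijective, so $\operatorname{Hom}^p(M',L)=0$ for $p\le1$. For $p\le0$ we deduce
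$$\operatorname{Hom}^p(M',L[1])=0,\qquad\operatorname{End}^p(M')\cong\operatorname{Hom}^p(M',M)\cong\operatorname{End}^p(M).$$
The remaining vanishing conditions follow from the first paragraph and from the fact that $M'$ is an extension of $M$ by $L$.

If $M$ has arc $(c-1,b)$, then $b>d$ and $\Gamma M\to\Gamma L[1]$ is surjective on cohomology. So $\Gamma M'\cong V(d,b)$. If $M$ has arc $(a,c-1)$, then this map is zero on cohomology, and $\Gamma M'$ has a basis in degrees $a,a+2,\dots,d-1$. It is indecomposable by Lemma 2.4, so $\Gamma M'\cong V(a,d)$. In both cases $M'$ is visible. ∎

Suppose that $(c,d)$ is nested in $(a,b)$, and that $a,c,d$ are the only endpoints in $[a,d]$. Apply Lemma 4.5(1) to the inner arc $c-a-1$ times, and then Lemma 4.5(2). This leaves the other arcs unchanged and performs the move
$$(c,d),\ (a,b)\quad\rightsquigarrow\quad(a,\,a+d-c),\ (a+d-c+1,\,b).\tag{4.2}$$

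**Lemma 4.6.** *The subcategory generated by a collection is also generated by a collection with pairwise disjoint arcs.*

*Proof.* Suppose that some arc is nested in another. Among the arcs with this property, choose $(c,d)$ with $d$ minimal, and let $(a,b)$ be the smallest arc in which it is nested.

By Lemma 4.3, a third arc with an endpoint in $[a,d]$ would be nested in $(a,b)$. It would then either end before $d$ or contain $(c,d)$, and both contradict our choices. So the move (4.2) applies. It decreases the sum of the sizes of the arcs, and hence the process terminates. ∎

**Lemma 4.7.** *Let $a_1<b_1<a_2<\dots<a_r<b_r$, where $(a_i,b_i)$ is an arc of size $\lambda_i$, and put $m=\sum\lambda_i-1$. Then the Serre pair $(\mathbf D_\lambda(\mathbb P^m),\underline\Bbbk_{\mathbb P^m})$ has a generating collection with these arcs.*

*Proof.* The $i$-th stratum $S_i$ is a vector bundle over $\mathbb P^{\lambda_i-1}$. So its standard object $\Delta_i$ has $\operatorname{End}^*(\Delta_i)=H^*(\mathbb P^{\lambda_i-1})$. It is visible because $H_c^*(S_i)\ne0$. By Lemma 2.4, some shift $L_i$ of $\Delta_i$ satisfies $\Gamma L_i\cong V(a_i,b_i)$.

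For $i<j$ we have $\operatorname{Hom}^*(L_j,L_i)=0$. Lemma 2.3(3) then gives
$$\operatorname{Hom}^p(L_i,L_j)\cong\operatorname{Hom}_R\bigl(V(a_i,b_i),V(a_j-p,b_j-p)\bigr),$$
which vanishes for $p\le0$ by Lemma 2.1(1). ∎

### 4.4. The classification

**Theorem 4.8.** *Let $\mathscr D$ be proper and idempotent complete, and let $E\in\mathscr D$ be a $\mathbb P^n$-object.*

1. *$(\mathscr D,E)$ is a Serre pair if and only if there is an equivalence $\mathscr D\simeq\mathbf D_\lambda(\mathbb P^n)\times\mathscr C$ sending $E$ to $(\mathrm{IC}_n,0)$, where $\lambda$ is a composition of $n+1$ and $\mathscr C$ is $0$-Calabi–Yau.*
2. *The categories $\mathbf D_\lambda(\mathbb P^n)$ are indecomposable, and $\mathbf D_\lambda(\mathbb P^n)\simeq\mathbf D_\mu(\mathbb P^n)$ if and only if $\mu$ is a reordering of $\lambda$.*

*Proof.* (1) On such a product the twist is $\mathsf{PT}_{\mathrm{IC}_n}\times\mathrm{id}$, which is the inverse Serre functor by Corollary 3.3.

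Conversely, write $\mathscr D=\mathscr D_0\times\mathscr C$ as in Proposition 4.2. By Lemma 4.6, $\mathscr D_0$ is generated by a collection with disjoint arcs. Let $\lambda$ list their sizes from left to right. Lemmas 4.7 and 4.4 give an equivalence $\mathscr D_0\simeq\mathbf D_\lambda(\mathbb P^m)$ commuting with $\Gamma$.

The functor $H^0\Gamma$ is represented by $E$ on one side and by $\underline\Bbbk_{\mathbb P^m}$ on the other, so these objects correspond. Comparing their endomorphism algebras gives $m=n$. Finally, compose the equivalence with $[n]$.

(2) The standard objects $\Delta_i$ generate $\mathbf D_\lambda(\mathbb P^n)$ and are indecomposable and visible. So they all lie in any direct factor that contains the indecomposable object $\underline\Bbbk_{\mathbb P^n}$. This proves indecomposability.

To interchange $\lambda_i$ and $\lambda_{i+1}$, take a collection as in Lemma 4.7 with $a_{i+1}=b_i+1$. Lemma 4.5(2), applied to $L_{i+1}$, replaces the two arcs by $(b_i,b_{i+1}-1)$ nested in $(a_i,b_{i+1})$. The move (4.2) turns these into disjoint arcs of sizes $\lambda_{i+1},\lambda_i$, in this order. Lemmas 4.7 and 4.4 now give the equivalence.

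It remains to recover the parts of $\lambda$ from the category. The classes $[\Delta_i]$ form a basis of $K_0(\mathbf D_\lambda(\mathbb P^n))$. By Lemmas 2.3(3) and 2.1(3), the Euler form is
$$\chi(\Delta_i,\Delta_j)=\lambda_i\delta_{ij}.\tag{4.3}$$
In this lattice, the $\pm[\Delta_i]$ are exactly the non-zero vectors that cannot be written as $x+y$ with $x,y\neq0$ and $\chi(x,y)\ge0$. Hence the Euler form determines the multiset of the $\lambda_i$. ∎

**Corollary 4.9.** *Let $\mathscr D$ be proper, idempotent complete and indecomposable, and suppose that it has a strong generator. Then its inverse Serre functor is the twist at a $\mathbb P^n$-object if and only if $\mathscr D\simeq\mathbf D^b_c(\mathbb P^n)$, for the Bruhat stratification.*

*In particular, this holds for indecomposable smooth and proper dg categories, and for bounded derived categories of connected finite-dimensional algebras of finite global dimension.*

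*Proof.* By Theorem 4.8, it suffices to show that $\lambda=(1,\dots,1)$ if $\mathbf D_\lambda(\mathbb P^n)$ has a strong generator. On a proper, idempotent complete category with a strong generator, every contravariant cohomological functor of finite type is representable [BV03, Thm. 1.3].

Apply this to $K\mapsto H^0(K_x)^\vee$, where $x$ is a point of the $i$-th stratum. The representing object $Y$ satisfies $\chi(\Delta_i,Y)=1$. By (4.3) this number is divisible by $\lambda_i$, so $\lambda_i=1$. ∎
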